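\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\red}{\partial^*_s\Omega}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[The fractional Hadamard formula in arbitrary open sets]{The Hadamard variational formula for the fractional Laplacian in arbitrary open sets}
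\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, shape derivative, Green function, Besov regularity, rectifiability}

\begin{document}

\begin{abstract}
We characterize the bounded open sets of $\R^N$ in which the Hadamard variational formula holds for the Green function of $(-\Delta)^s$, for all $N\ge1$ and $s\in(0,1)$. The Green function is always shape differentiable along Lipschitz vector fields. Its derivative is given by Hadamard's boundary integral if and only if the torsion function belongs to the Besov space $B^{s+1/2}_{2,\infty}(\R^N)$. Nothing is assumed on the boundary: the existence of the fractional Neumann traces and the rectifiability of the set which carries them are part of the conclusion. For $s<1/2$ the formula holds as soon as the shape derivative of the Robin function at one point is a measure, and this is false for every $s>1/2$. These results extend a theorem of Djitte and Sueur for $C^{1,1}$ domains.
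\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $N\ge1$ and $s\in(0,1)$. The fractional Laplacian $(-\Delta)^s$ is the operator with symbol $|\xi|^{2s}$. Its Dirichlet form is
\[
\E(v,w):=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{N+2s}}\,dx\,dy,
\qquad c_{N,s}:=\frac{s4^s\,\Gamma(\frac{N+2s}2)}{\pi^{N/2}\,\Gamma(1-s)},
\]
and we write $\E(v):=\E(v,v)$. In the whole paper $\Omega$ is an \emph{arbitrary} nonempty bounded open subset of $\R^N$, and $\HH^s_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^N)$. For $h$ bounded in $\Omega$, we denote by $G_\Omega h\in\HH_0^s(\Omega)$ the weak solution of
\[
(-\Delta)^sw=h\quad\text{in }\Omega,\qquad w=0\quad\text{in }\R^N\setminus\Omega .
\]
The kernel $G_\Omega(x,y)$ of this operator is the Green function. The torsion function and the torsional rigidity are
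\[
u:=G_\Omega1,\qquad T(\Omega):=\int_\Omega u\,dx .
\]

Djitte and Sueur \cite{DS} proved that, if $\Omega$ and the vector field $Y$ are of class $C^{1,1}$ and $N>2s$, then the shape derivative of $G_\Omega(x,y)$ along $Y$ is a boundary integral of the product of two fractional Neumann traces. They deduced a similar formula for $G_\Omega h(x)$ when $h$ is Lipschitz. The purpose of this paper is to find all the open sets in which their formula is true.

\begin{Definition}
Let $Y\in W^{1,\infty}(\R^N,\R^N)$. A deformation with velocity $Y$ is a family of maps $\Phi_t$ such that $\Phi_t-\Id=tY+o(t)$ in $W^{1,\infty}(\R^N,\R^N)$ as $t\to0$. We set $\Omega_t:=\Phi_t(\Omega)$.
\end{Definition}

The existence of the derivative needs no hypothesis. Note that the difference of two Green functions is smooth across the diagonal.

\begin{thm}\label{T-diff}
For every bounded open set $\Omega$ and every deformation with velocity $Y$, the limit
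\[
DG_\Omega(Y)(x,y):=\lim_{t\to0}\frac{(G_{\Omega_t}-G_\Omega)(x,y)}t
\]
exists locally uniformly in $\Omega\times\Omega$, and is a linear function of $Y$ alone.
\end{thm}

Since the convergence is locally uniform, this limit agrees for $x\ne y$ with the shape derivative defined in \cite{DS}. For $x=y$ it is minus the shape derivative of the Robin function. Theorem \ref{T-diff} is proved in Section \ref{S-diff}.

A general open set has no normal vector, so we define normals and traces by blow-up.

\begin{Definition}
The $s$-reduced boundary $\red$ is the set of points $\xi\in\partial\Omega$ for which there are a unit vector $\nu=\nu(\xi)$ and a number $c>0$ such that, for $v=u$,
\begin{equation}\label{trace}
r^{-s}v(\xi+rx)\longrightarrow c\,(-x\cdot\nu)_+^s\quad\text{in }L^1_\loc(\R^N)\text{ as }r\to0 .
\end{equation}
If $\xi\in\red$ and a function $v$ satisfies \eqref{trace} with this $\nu$ and some $c\in\R$, we set $\gamma_0^s(v)(\xi):=c$.
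\end{Definition}

If $\Omega$ is of class $C^{1,1}$, then $\red=\partial\Omega$ by \cite{RS} and Hopf's lemma, $\nu$ is the outer normal, and the trace of a solution is the usual boundary value of $v/\dist(\cdot,\partial\Omega)^s$. Our main result is the following.

\begin{thm}\label{T-main}
Let $N\ge1$, $s\in(0,1)$, and let $\Omega\subset\R^N$ be any bounded open set. The following are equivalent.
\begin{itemize}
\item[(a)] Hadamard's formula holds. That is, for all $x\in\Omega$ the trace $\gamma_0^s(G_\Omega(x,\cdot))$ exists $\HH^{N-1}$-a.e.\ on $\red$ and is square integrable, and for all $x,y\in\Omega$ and $Y\in W^{1,\infty}(\R^N,\R^N)$,
\begin{equation}\label{Had}
DG_\Omega(Y)(x,y)=\Gamma^2(1+s)\int_{\red}\gamma_0^s(G_\Omega(x,\cdot))\,\gamma_0^s(G_\Omega(y,\cdot))\,Y\cdot\nu\,d\HH^{N-1}.
\end{equation}
\item[(b)] There is $C$ such that $T(\Omega)-T(\Omega\cap(\Omega+e))\le C|e|$ for all $e\in\R^N$.
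\item[(c)] The torsion function belongs to $B^{s+1/2}_{2,\infty}(\R^N)$.
\end{itemize}
In that case $\red$ is countably $\HH^{N-1}$-rectifiable.
\end{thm}

If $T$ is replaced by the volume, then (b) characterizes the sets of finite perimeter. Theorem \ref{T-main} is thus an analogue of De Giorgi's structure theorem, with \eqref{Had} in the role of the Gauss--Green formula. Its proof is completed in Section \ref{S-main}.

The same condition gives the pointwise formula for solutions.

\begin{thm}\label{T-sol}
Assume that $\Omega$ satisfies the conditions of Theorem \ref{T-main} and let $h\in C(\R^N)$. Then $\gamma_0^s(G_\Omega h)$ exists a.e.\ on $\red$ and is square integrable, and for every deformation with velocity $Y$, locally uniformly in $x\in\Omega$,
\begin{equation}\label{Had-sol}
\lim_{t\to0}\frac{G_{\Omega_t}h(x)-G_\Omega h(x)}t=\Gamma^2(1+s)\int_{\red}\gamma_0^s(G_\Omega(x,\cdot))\,\gamma_0^s(G_\Omega h)\,Y\cdot\nu\,d\HH^{N-1}.
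\end{equation}
If moreover $u(x)\to0$ as $x\to\partial\Omega$, the same holds for all $h\in L^\infty(\R^N)$.
\end{thm}

The last assertion gives the extension to bounded data which is anticipated in a remark of \cite{DS}. Theorem \ref{T-sol} is proved in Section \ref{S-sol}.

When \eqref{Had} fails, one may still hope for a representation by some other measure. For $s<1/2$ there is none.

\begin{thm}\label{T-meas}
Let $s<1/2$ and let $\Omega$ be any bounded open set. Assume that, for one point $x\in\Omega$,
\begin{equation}\label{order0}
|DG_\Omega(Y)(x,x)|\le C\|Y\|_{L^\infty}\qquad\text{for all }Y\in C_c^\infty(\R^N,\R^N).
\end{equation}
Then Hadamard's formula holds. For every $s>1/2$ and $N\ge1$ this implication is false.
\end{thm}

We do not know whether \eqref{order0} suffices when $s=1/2$. Theorem \ref{T-main} does cover this value.

\begin{cor}\label{Cor}
If $\Omega$ is a finite intersection of bounded Lipschitz domains, then \eqref{Had} holds, and so does \eqref{Had-sol} for all $h\in L^\infty(\R^N)$. If $\partial\Omega$ meets every Lipschitz graph in an $\HH^{N-1}$-null set, then Hadamard's formula fails, and for $s<1/2$ so does \eqref{order0}.
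\end{cor}

The first class contains sets with outward cusps and sets with infinitely many components. The proofs of Theorem \ref{T-meas} and Corollary \ref{Cor} are given in Section \ref{S-cor}.

\medskip
For the Laplacian in smooth domains the formula goes back to Hadamard \cite{Ha}. In the fractional case, shape derivatives of energies were computed by Dalibard and G\'erard-Varet \cite{DG} and, in $C^{1,1}$ domains, by Djitte, Fall and Weth \cite{DFW}. A second variation in smooth domains is obtained in \cite{GNR}. In Lipschitz domains, property (c) is due to Borthagaray and Nochetto \cite{BN}. In the same class, Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} recently proved a Dahlberg theorem, with uniform $L^2$ bounds for $G_\Omega(x,\cdot)/\dist(\cdot,\partial\Omega)^s$ on parallel surfaces. For the structure of the derivatives of general shape functionals around irregular sets, see Lamboley and Pierre \cite{LP}. Rectifiability from domain variations and a frequency function appears, for the Bernoulli problem, in the work of Kriventsov and Weiss \cite{KW}. There the domain variation is prescribed, whereas here it is only known to be a measure.

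The main implication is (c)$\Rightarrow$(a), and we follow the plan of De Giorgi's proof (see \cite{AFP}). Section \ref{S-iso} provides a substitute for the relative isoperimetric inequality. It uses Almgren's frequency function and the counting of scales of Cheeger, Naber and Valtorta \cite{CNV}. In Section \ref{S-blow} we show that blow-ups are flat, by a telescoping argument modelled on the strong subadditivity of capacity. A last difficulty has no counterpart for perimeters: the density in \eqref{Had} need not be bounded, so a singular part must be excluded. This is done in Section \ref{S-ac}. There we combine a logarithmic estimate with Rellich's multiplier, whose use for harmonic measure is due to Jerison and Kenig \cite{JK}, in coordinates of the type introduced by David, Feneuil and Mayboroda \cite{DFM}.

\section{Notations}\label{S-not}

We write $B_r(\xi)$ for balls of $\R^N$ and $\bar v_r(\xi)$ for the mean of $v$ over $B_r(\xi)$. Points of $\R^N\times(0,\infty)$ are written $X=(x,z)$, we identify $\xi$ with $(\xi,0)$, and $\BB_r(\xi)$ is the upper half-ball. The letters $c,C$ denote positive constants, and $A\approx B$ means $cB\le A\le CB$. Let
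\[
P_z(x):=\frac{p_{N,s}\,z^{2s}}{(|x|^2+z^2)^{(N+2s)/2}},\qquad d\lambda:=\kappa z^{1-2s}dx\,dz,\qquad \D(U,\phi):=\int\nabla U\cdot\nabla\phi\,d\lambda,
\]
where $\int P_z=1$. By \cite{CS}, for a suitable $\kappa=\kappa(s)$, the extension $U=P_z*v$ of $v\in H^s(\R^N)$ minimizes $\D(U):=\D(U,U)$ among the functions with trace $v$, and $\D(U,\phi)=\E(v,\phi(\cdot,0))$. After even reflection in $z$, the Caccioppoli inequality, the local bound for subsolutions and the Harnack inequality are available for $\D$, see \cite{FKS}.

We also use the following classical facts, see \cite{FOT,FRO}. Functions of $H^s$ are taken quasi-continuous, and $\HH^s_0(\Omega)$ consists of those which vanish quasi-everywhere outside $\Omega$. The kernel $G_\Omega$ is nonnegative and increases with $\Omega$. For smooth $f$,
\[
\omega_f:=f-(-\Delta)^sG_\Omega f
\]
is a measure carried by $\R^N\setminus\Omega$ which does not charge polar sets. It is nonnegative on any open set containing $\overline\Omega$ on which $f\ge0$. We set
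\[
J_f(\Omega):=\int fG_\Omega f\,dx=\max_{w\in\HH_0^s(\Omega)}\Big(2\int fw\,dx-\E(w)\Big).
\]
In particular $T=J_1$, and for an open set $A\subset\Omega$,
\begin{equation}\label{Tdiff}
T(\Omega)-T(A)=\min_{w\in\HH^s_0(A)}\E(u-w)=\E(u-G_A1).
\end{equation}

Finally, with $(y,z)=(\rho\cos\vartheta,\rho\sin\vartheta)$, the extension of $y_+^s$ is
\begin{equation}\label{W}
W(y,z):=\Big(\frac{\rho+y}2\Big)^s=\rho^s\cos^{2s}(\vartheta/2),\qquad\text{and}\qquad\partial_yW=\frac{sW}\rho .
\end{equation}
For a unit vector $\nu$ we put $W_\nu(x,z):=W(-x\cdot\nu,z)$.

\section{Differentiability of the mapping $t\mapsto G_{\Omega_t}(x,y)$}\label{S-diff}

We first replace the Dirac mass by a smooth positive source.

\begin{Lemma}\label{L-source}
For each $\varrho>0$ there are $\psi_0\in L^1(\R^N)$ with compact support in $B_\varrho$ and a smooth bounded $f_0>0$ with the following property. Put $\psi_x=\psi_0(\cdot-x)$ and $f_x=f_0(\cdot-x)$. Then, for every bounded open set $A\supset\overline{B_\varrho(x)}$,
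\begin{equation}\label{source}
G_A(x,\cdot)=\psi_x+G_Af_x .
\end{equation}
\end{Lemma}

\begin{proof}
We have $(-\Delta)^sG_{B_r}(0,\cdot)=\delta_0-\Pi_r$, where $\Pi_r(y)=c\,r^{2s}(|y|^2-r^2)^{-s}|y|^{-N}1_{|y|>r}$ is the Poisson kernel of the ball. Average in $r$ against a smooth probability density supported in $(0,\varrho/4)$. The average $\Pi$ of $\Pi_r$ is smooth and nonnegative, and $\Pi(y)\ge c|y|^{-N-2s}$ for $|y|\ge\varrho/2$. Let $\chi\in C_c^\infty(B_\varrho;[0,1])$ equal $1$ on $B_{\varrho/2}$. Then $(-\Delta)^s\chi$ is positive on $\overline{B_{\varrho/2}}$ and is $O(|y|^{-N-2s})$. Hence $f_0:=\Pi+\eps(-\Delta)^s\chi$ is positive for small $\eps>0$. Let $\psi_0$ be the averaged Green function minus $\eps\chi$, so that $(-\Delta)^s\psi_0=\delta_0-f_0$. For $h\in C_c^\infty(\R^N)$, the function $w=G_Ah$ is bounded, and smooth in $A$. Therefore $\int\psi_xh=w(x)-\int f_xw$, which is \eqref{source}.
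\end{proof}

It follows that $G_\Omega(x,\cdot)\approx u$ outside $B_\varrho(x)$. Moreover, if $A$ and $\Omega$ both contain $\overline{B_\varrho(x)}\cup\overline{B_\varrho(y)}$, two applications of \eqref{source} give
\begin{equation}\label{reduce}
(G_A-G_\Omega)(x,y)=\int f_y\,(G_A-G_\Omega)f_x .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-diff}]
Let $f$ be smooth, $v_t=G_{\Omega_t}f$, $v=v_0$, and let $U_t$, $U$ be their extensions. The function $U_t(\Phi_t(x),z)$ maximizes
\[
\phi\mapsto2\int_\Omega (f\circ\Phi_t)\det D\Phi_t\,\phi(\cdot,0)\,dx-\int A_t\nabla\phi\cdot\nabla\phi\,d\lambda,\qquad
A_t:=\det D\Phi_t\begin{pmatrix}D\Phi_t^{-1}D\Phi_t^{-T}&0\\0&1\end{pmatrix},
\]
on the fixed Hilbert space of functions of finite energy with trace in $\HH_0^s(\Omega)$. At $t=0$ the matrix $A_t$ is differentiable in $L^\infty$, and the source is differentiable in $L^2(\Omega)$. By the Lax--Milgram theorem and the smoothness of inversion, $v_t\circ\Phi_t$ is differentiable at $t=0$ in $\HH_0^s(\Omega)$, and $J_f(\Omega_t)$ has the derivative
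\begin{equation}\label{Lambda}
\Lambda_f(Y):=\int\big(2DY\,\nabla_xU\cdot\nabla_xU-|\nabla U|^2\div Y\big)d\lambda+2\int v\div(fY)\,dx .
\end{equation}
These expansions are uniform for $f$ in bounded subsets of $C^2$. The theorem follows from \eqref{reduce} by polarization, and $DG_\Omega(Y)(x,x)=\Lambda_{f_x}(Y)$.
\end{proof}

\section{Preliminary estimates}\label{S-prel}

For $e\in\R^N$ let $\Delta_tw:=(w(\cdot+te)-w(\cdot-te))/t$. Let $w\in H^s(\R^N)$ have extension $U$. Let $\phi\in C_c^\infty(\R^N)$ be extended to $z>0$, either constantly in $z$ or smoothly with compact support. A translation of the variable gives
\[
\int\phi\,\nabla U\cdot\nabla\Delta_tU\,d\lambda=\int\frac{\phi-\phi(\cdot+te)}t\,\nabla U\cdot\nabla U(\cdot+te)\,d\lambda .
\]
Hence
\begin{equation}\label{Q}
\mathcal Q(w):=\lim_{t\to0}\E(w,\phi\Delta_tw)=\int\big(2\partial_eU\,\nabla U\cdot\nabla\phi-|\nabla U|^2\partial_e\phi\big)d\lambda,
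\end{equation}
and $|\E(w,\phi\Delta_tw)|\le C_\phi|e|\,\E(w)$ for all $t$. Comparing with \eqref{Lambda}, we obtain for $v=G_\Omega f$
\begin{equation}\label{R2}
\Lambda_f(\phi e)=\mathcal Q(v)+2\int v\,\partial_e(f\phi)\,dx=-\lim_{t\to0}\int\phi\,\Delta_tv\,d\omega_f .
\end{equation}
Multiply by a coordinate of $e$ and integrate over $e\in B_1$. For $f\ge0$ and $Y\in C_c^\infty$, this yields
\begin{equation}\label{R2av}
|\Lambda_f(Y)|\le C\limsup_{t\to0^+}\frac1t\int|Y|\,\bar v_t\,d\omega_f .
\end{equation}

\begin{Lemma}\label{L-bc}
Conditions {\rm(b)} and {\rm(c)} are both equivalent to $\int\bar u_t\,d\omega_1=O(t)$ as $t\to0^+$. They imply that $\Lambda_1$ is a finite measure, and that $\omega_1$ vanishes on sets of Hausdorff dimension at most $N-1$.
\end{Lemma}

\begin{proof}
Set
\[
g(e):=T(\Omega)-T(\Omega\cap(\Omega+e)),\qquad a(e):=\E(u(\cdot-e)-u).
\]
Both functions are even, and (c) means that $a(e)=O(|e|)$. The equation of $u$ gives $a(e)=2\int u(\cdot-e)\,d\omega_1$. Taking $w=\min(u,u(\cdot-e))$ in \eqref{Tdiff}, we get $g\le a$. By \eqref{Tdiff} again, both $u$ and $u(\cdot-e)$ are at energy distance $\sqrt{g(e)}$ from $G_{\Omega\cap(\Omega+e)}1$, so $a\le4g$. Since $\sqrt a$ is subadditive, $a(e)=O(|e|)$ if and only if the mean of $a$ over $B_t$ is $O(t)$. This proves the equivalences. By \eqref{R2}, $\Lambda_1$ is then a measure.

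Under (c), $\omega_1=1-(-\Delta)^su$ belongs to $H^{-\beta}_\loc$ for some $\beta\in(0,1/2)$. Thus $\iint|x-y|^{2\beta-N}d\omega_1d\omega_1$ is locally finite. As $N-2\beta>N-1$, the last assertion follows.
\end{proof}

We now introduce a class of functions which is invariant under rescaling.

\begin{Definition}
A local solution in an open set $O\subset\R^N$ is a function $V=P_z*v+\frac b{2s\kappa}z^{2s}\not\equiv0$, where $b\ge0$ is a constant, $0\le v\in H^s_\loc(O)$, $\int vP_1<\infty$, and
\[
(-\Delta)^sv=b-\omega\quad\text{in }O
\]
for a measure $\omega\ge0$ such that $v=0$ $\omega$-almost everywhere.
\end{Definition}

In terms of $V$, the last two conditions read $\D(V,\phi)=-\int\phi\,d\omega$ and $\D(V,\phi V)=0$ for all $\phi\in C_c^\infty(O\times[0,\infty))$. As in \eqref{Q}, we define a vector distribution $\Lambda_V$ on $O$ by
\begin{equation}\label{LV}
\Lambda_V(\phi e):=-\lim_{t\to0}\int\phi\,\Delta_tv\,d\omega=\int\big(2\partial_eV\,\nabla V\cdot\nabla\phi-|\nabla V|^2\partial_e\phi\big)d\lambda .
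\end{equation}
Three examples will be used.
\begin{itemize}
\item The torsion function: $v=u$, $b=1$, $O=\R^N$. Here $\omega=\omega_1$ and $\Lambda_V=\Lambda_1$.
\item The Green function: $v=G_\Omega(x,\cdot)$, $b=0$, $O=\R^N\setminus\overline{B_\varrho(x)}$. Here $\omega=\omega_{f_x}$ and $\Lambda_V=\Lambda_{f_x}$.
\item The half-space solution $W_\nu$, with $b=0$ and $O=\R^N$.
\end{itemize}
In the last case $\omega$ has the density $k\,(x\cdot\nu)^{-s}$ on $\{x\cdot\nu>0\}$, where $k=c_{1,s}B(1+s,s)=\Gamma(1+s)/\Gamma(1-s)$. Since $k\int_0^1(1-y)^sy^{-s}dy=\Gamma^2(1+s)$, the first expression in \eqref{LV} gives
\begin{equation}\label{half}
\Lambda_{W_\nu}=\Gamma^2(1+s)\,\nu\,\HH^{N-1}\llcorner\nu^\perp .
\end{equation}

\begin{Lemma}\label{L-basic}
Let $V$ be a local solution in $O\supset B_{4r}(\xi)$ and let $M=V(\xi,r)$. With constants depending only on $N$ and $s$,
\begin{gather}
c(z/r)^{2s}M\le V\le CM\ \text{ in }\BB_{2r}(\xi),\qquad\int_{\BB_{2r}(\xi)}|\nabla V|^2d\lambda+M\omega(B_{2r}(\xi))\le CM^2r^{N-2s},\label{E1}\\
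M\le C\big(\bar v_r(\xi)+r^{2s-N}\omega(B_r(\xi))\big).\label{E2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\xi=0$ and $r=1$. The lower bound follows by comparing Poisson kernels. For $z\le4$ we have $\int_{B_4}P_z(x-y)dx\le CP_1(y)$, so $\int_{\BB_4}V\,d\lambda\le CM$. The even reflection of $V$ is a subsolution. This gives the upper bound and the energy bound, and then the bound on $\omega$. For \eqref{E2}, test the equation of $v$ with a fixed nonzero $\phi\in C_c^\infty(B_1;[0,1])$, and use $-(-\Delta)^s\phi\ge cP_1-C1_{B_1}$.
\end{proof}

The rescalings $V_{\xi,r}(X):=V(\xi+rX)/V(\xi,r)$ are again local solutions.

\begin{Lemma}\label{L-comp}
Let $V_j$ be local solutions in sets exhausting $\R^N$, with $V_j(0,1)=1$. Along a subsequence, $V_j\to V$ locally uniformly in $\{z>0\}$ and weakly in $H^1(\BB_R,d\lambda)$ for all $R$, $v_j\to v$ in $L^2_\loc$, and $\omega_j\to\omega$ weakly. The limit has all the properties of a local solution in $\R^N$, except perhaps that $v=0$ $\omega$-a.e. If it has this property too, then the convergence is strong in $H^1(\BB_R,d\lambda)$, and $\Lambda_{V_j}\to\Lambda_V$ as distributions.
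\end{Lemma}

\begin{proof}
The first part follows from \eqref{E1}. The mass of $v_jP_1$ which escapes to infinity is added to the constant $b$. If $\D(V,\phi V)=0$, then
\[
\int\phi|\nabla V_j|^2d\lambda=-\int V_j\nabla V_j\cdot\nabla\phi\,d\lambda\to-\int V\nabla V\cdot\nabla\phi\,d\lambda=\int\phi|\nabla V|^2d\lambda .\qedhere
\]
\end{proof}

Every local solution also satisfies
\begin{equation}\label{vert}
\int\Big(2\phi\big(sV_z^2-(1-s)|\nabla_xV|^2\big)+2zV_z\nabla V\cdot\nabla\phi-z\phi_z|\nabla V|^2\Big)d\lambda=0 .
\end{equation}
For $\phi$ supported in $\{z>0\}$ this follows from the multiplier $\phi zV_z$. In general one cuts $\phi$ off at height $\eps$. The error is bounded by the energy in $\supp\phi\cap\{z<2\eps\}$, which tends to zero.

Suppose now that $\Lambda_V$ is a measure. We always denote its total variation by $m$, and we set
\[
\widehat m(\xi,r):=\frac{m(B_r(\xi))}{V(\xi,r)^2\,r^{N-1-2s}} .
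\]
This is the mass of $B_1$ for the rescaling $V_{\xi,r}$. Let $dS_r$ be $\kappa r^{2s-1-N}z^{1-2s}$ times the surface measure on the spherical part of $\partial\BB_r(\xi)$. The height and the frequency are
\[
H(\xi,r):=\int V^2dS_r,\qquad\NN(\xi,r):=\frac{r^{2s-N}}{H(\xi,r)}\int_{\BB_r(\xi)}|\nabla V|^2d\lambda .
\]
By \eqref{E1}, $H(\xi,r)\approx V(\xi,r)^2$.

\begin{Lemma}
If $B_{4r}(\xi)\subset O$, then $r\partial_rH=2\NN H$ and, for a.e.\ $r$,
\begin{equation}\label{freq}
r\partial_r\NN\ge\frac2H\int\big((X-\xi)\cdot\nabla V-\NN V\big)^2dS_r-C\widehat m(\xi,r).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\xi=0$ and $D=\NN H$. From $\D(V,\phi V)=0$ we get $D=\int V\,X\cdot\nabla V\,dS_r=rH'/2$. Let $\phi$ be radial. Add \eqref{vert} to the identities \eqref{LV} for the fields $\phi x_ie_i$, and let $\phi$ increase to $1_{\BB_r}$. We obtain
\[
rD'=2\int(X\cdot\nabla V)^2dS_r+r^{2s-N}\int_{B_r}x\cdot d\Lambda_V .
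\]
Now differentiate $D/H$.
\end{proof}

\section{An inequality of isoperimetric type}\label{S-iso}

We call a local solution \emph{diffuse} if $\Lambda_V$ is a measure and $\omega$ vanishes on sets of Hausdorff dimension at most $N-1$. This section is devoted to the following estimate.

\begin{Proposition}\label{P-iso}
There are $R,C\ge1$, depending only on $N$ and $s$, such that every diffuse local solution in $B_{4Rr}(\xi)$ satisfies
\begin{equation}\label{iso}
\bar v_r(\xi)\,\omega(B_r(\xi))\le Cr\,m(B_{Rr}(\xi)).
\end{equation}
\end{Proposition}

Fix $s<\sigma<\sigma'<\min(1,2s)$ and put $\alpha:=1-\sigma'$.

\begin{Lemma}\label{L-dim}
Let $V$ be a local solution such that $\Lambda_V$ is a measure. Let $E$ be the set of $\xi\in O$ such that $V(\xi,r)\to0$ and $\widehat m(\xi,r)=O(r^\alpha)$ as $r\to0$, and $\NN(\xi,r)\le\sigma'$ for small $r$. Then $E$ has Hausdorff dimension at most $N-1$.
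\end{Lemma}

\begin{proof}
After a countable decomposition, we may assume that $E$ is bounded and that, for $\xi\in E$ and $r\le r_0$, we have $B_{4r}(\xi)\subset O$, $\widehat m\le Kr^\alpha$ and $\NN\le\sigma'$. By \eqref{freq}, for a large constant $K'$ the function $n:=\NN+K'r^\alpha$ satisfies
\begin{equation}\label{nmono}
r\partial_rn\ge\frac2H\int\big((X-\xi)\cdot\nabla V-\NN V\big)^2dS_r+r^\alpha .
\end{equation}
Say that $\xi\in E$ is $\eta$-good at scale $r$ if $r\le\eta r_0$ and $n(\xi,r/\eta)\le(1+\eta)\,n(\xi,\eta r)$.

\smallskip
\noindent\textbf{Step 1.} \emph{For each $\theta>0$ there is $\eta>0$ such that, in any ball of radius $r$, the points which are $\eta$-good at scale $r$ lie within $\theta r$ of a hyperplane.}

If not, rescaling gives $\eta_j\to0$, solutions $V_j$ as in Lemma \ref{L-comp}, and points $\xi_j^0,\dots,\xi_j^N\in B_1$ which are $\eta_j$-good at scale $1$ and have affinely independent limits $\xi^i$. Let $n_j^i$ be the value of $n$ at $\xi^i_j$ at this scale. The last term of \eqref{nmono} shows that the correction $K'r^\alpha$ is $O(\eta_jn_j^i)$ on the whole range of scales considered. Hence $\NN_j(\xi_j^i,\rho)=(1+O(\eta_j))n_j^i$ for $\eta_j\le\rho\le1/\eta_j$. Consequently each $n_j^i$, and the energy of $V_j$ in each fixed $\BB_L$ with $L\ge2$, is comparable to $n_j:=n_j^0$.

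We claim that, for every $L$,
\begin{equation}\label{homog}
\int_{\BB_L}\big((X-\xi_j^i)\cdot\nabla V_j-n_j^iV_j\big)^2d\lambda=o(n_j).
\end{equation}
Outside $\BB_\rho(\xi_j^i)$ this follows from \eqref{nmono}, for each fixed $\rho>0$. The integral over $\BB_\rho(\xi_j^i)$ is at most $Cn_j(\rho^2+\lambda(\BB_\rho))$. This proves \eqref{homog}.

Suppose first that $n_j\to0$. Then $n_j^iV_j=o(\sqrt{n_j})$. Subtracting the relations \eqref{homog} from each other, we find that $\nabla_xV_j$, and then $z\partial_zV_j$, are $o(\sqrt{n_j})$ in $L^2(\BB_L,d\lambda)$. By \eqref{vert} the same holds for $\partial_zV_j$. So the energy is $o(n_j)$, a contradiction.

Otherwise, along a subsequence, the limit $V$ is homogeneous about each $\xi^i$, with a degree in $(0,\sigma']$. The degrees coincide, because $V(\xi^i,z)\approx V(\xi^0,z)$ for large $z$. Hence $\nabla_xV=0$ and $V=c_1+c_2z^{2s}$. This contradicts $0<\sigma'<2s$.

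\smallskip
\noindent\textbf{Step 2.} Fix a small $\theta$ and the corresponding $\eta$. For $\xi\in E$ we have $H(\xi,r)\to0$, so $\int_0^{r_0}n\,dr/r=\infty$. Since $n$ is nondecreasing, $n(\xi,\theta^k)\ge k^{-2}$ for infinitely many $k$. For such $k$, the number of scales $\theta^l$ with $0\le l<k$ at which $\xi$ is not $\eta$-good is $O(\log k)$, again by monotonicity. Therefore $E\subset\limsup_kE_k$, where $E_k$ is the set of points of $E$ with at most $\sqrt k$ such bad scales.

Split $E_k$ into at most $2^k$ parts according to the set of bad scales. By Step 1, the portion of one part in a ball of radius $\theta^l$ is covered by $C\theta^{1-N}$ balls of radius $\theta^{l+1}$ if the scale is good, and by $C\theta^{-N}$ such balls otherwise. Here $C=C(N)$. Thus $E_k$ is covered by $C'(2C\theta^{1-N})^k\theta^{-\sqrt k}$ balls of radius $\theta^k$. Given $d>N-1$, choose $\theta$ with $2C\theta^{d+1-N}<1$. Summing over large $k$ gives $\HH^d(E)=0$.
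\end{proof}

\begin{Lemma}\label{L-low}
Let $V$ be diffuse in $B_{16r}(\xi_0)$ and $A:=\{\xi\in B_r(\xi_0):H(\xi,2r)\le4^\sigma H(\xi,r)\}$. Then
\[
V(\xi_0,r)\,\omega(A)\le Cr\,m(B_{3r}(\xi_0)).
\]
\end{Lemma}

\begin{proof}
Normalize so that $\xi_0=0$ and $r=V(0,1)=1$. As $\rho\to0$, $V(\cdot,\rho)\to v$ in $H^s_\loc$, so $V(\cdot,\rho)\to0$ in $L^1_\loc(\omega)$. By \eqref{E1}, $V(\xi,\rho')\le CV(\xi,\rho)$ for $\rho'\le\rho$. Hence $V(\xi,\rho)\to0$ for $\omega$-a.e.\ $\xi$.

Let $\xi\in A$ be such a point, and suppose that $m(B_\rho(\xi))\le c_0\,\omega(B_\rho(\xi))$ for all $\rho\le2$. By \eqref{E1}, $\widehat m(\xi,\rho)\le Cc_0\rho/V(\xi,\rho)$. Since $\xi\in A$, there is $r'\in[1,2]$ with $\NN(\xi,r')\le\sigma$. As long as $\NN(\xi,\cdot)\le\sigma'$ on $[\rho,r']$, we have $V(\xi,\rho)\ge c\rho^{\sigma'}$, hence $\widehat m(\xi,\rho)\le Cc_0\rho^\alpha$. Then \eqref{freq} gives $\NN(\xi,\rho)\le\sigma+Cc_0$. Fix $c_0$ with $\sigma+Cc_0<\sigma'$. By continuity these bounds hold for all $\rho\le r'$, so $\xi$ lies in the set $E$ of Lemma \ref{L-dim}.

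Since $\omega(E)=0$, $\omega$-a.e.\ point of $A$ is the centre of a ball $B$ of radius at most $2$ with $m(B)>c_0\,\omega(B)$. We conclude with the Besicovitch covering theorem.
\end{proof}

\begin{Lemma}\label{L-mid}
For each $\eps>0$ there is $R_\eps$ such that, if $V$ is diffuse in $B_{4R_\eps r}(\xi)$ and $\bar v_r(\xi)\ge\eps V(\xi,r)$, then
\[
V(\xi,r)\,\omega(B_r(\xi))\le R_\eps\,r\,m(B_{R_\eps r}(\xi)).
\]
\end{Lemma}

\begin{proof}
Otherwise there are diffuse solutions $V_j$ in $B_{4j}$, with $V_j(0,1)=1$, such that
\begin{equation}\label{contra}
m_j(B_j)<\omega_j(B_1)/j\le C/j,
\end{equation}
and whose limit $V$ in Lemma \ref{L-comp} has $v\not\equiv0$. Let $S$ be the set of points $\xi$ with $\limsup_{r\to0}r^{-s}V(\xi,r)>0$.

If $\xi\in S$, then $H(\xi,2r)<4^\sigma H(\xi,r)$ for some $r$, because $\sigma>s$. The same inequality holds for $V_j$ in a fixed neighbourhood $O_\xi$ of $\xi$, for large $j$. By Lemma \ref{L-low},
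\begin{equation}\label{local}
\omega_j(O_\xi)\le C_\xi\,m_j(B_j)\to0 .
\end{equation}
Thus $S\cap\supp\omega=\emptyset$. Now $S$ contains the Lebesgue points at which $v>0$, so $\supp\omega\ne\R^N$.

If $\supp\omega$ were nonempty, an open ball $B$ in its complement would touch it at a point $\xi$. We have $(-\Delta)^sv=b\ge0$ in $B$, so Hopf's lemma gives $v\ge c\dist(\cdot,\R^N\setminus B)^s$. Then $\xi\in S$, which is impossible. Therefore $\omega=0$. By Harnack's inequality $V$ is a positive constant, and $S=\R^N$. Covering $\overline{B_1}$ by finitely many sets $O_\xi$, we see that \eqref{local} contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-iso}]
Normalize so that $\xi=0$ and $r=V(0,1)=1$. Both factors on the left of \eqref{iso} are then bounded, so it suffices to bound one of them by $Cm(B_R)$. By \eqref{E2}, there is $\eps\in(0,1)$ such that $\bar v_\rho(x)\le\eps V(x,\rho)$ implies $\omega(B_\rho(x))\ge cV(x,\rho)\rho^{N-2s}$.

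If $\bar v_2(x)\ge\eps V(x,2)$ for some $x\in B_1$, Lemma \ref{L-mid} bounds $\omega(B_1)$. Otherwise, let $x\in B_1$ be a Lebesgue point with $v(x)>0$. The ratio $\bar v_\rho(x)/V(x,\rho)$ tends to $1$ as $\rho\to0$, so it equals $\eps$ for some $\rho<2$. At this radius, Lemma \ref{L-mid} and \eqref{E1} give
\[
m(B_{R_\eps\rho}(x))\ge cV(x,\rho)^2\rho^{N-1-2s}\ge cV(x,\rho)\rho^N\ge c\int_{B_{5R_\eps\rho}(x)}v .
\]
Vitali's covering lemma then bounds $\int_{B_1}v$.
\end{proof}

Covering a Borel set $A$ by balls of radius $t$ centred on a grid, we deduce from \eqref{iso} that
\begin{equation}\label{isosum}
\int_A\bar v_t\,d\omega\le Ct\,m(A+B_{Ct})\qquad\text{whenever }A+B_{4Ct}\subset O .
\end{equation}

\section{Some convergence results}\label{S-blow}

In this section and the next we assume (b), and $V$ is the local solution associated with the torsion function. It is diffuse by Lemma \ref{L-bc}. We write $\Lambda_1=\nu\,m$, with $|\nu|=1$ $m$-a.e.

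For $e\in\R^N$, let $U_e$ be the extension of $u-G_{\Omega\cap(\Omega+e)}1$. By the comparison principle,
\begin{equation}\label{Ue}
\max\big(0,V-V(\cdot-e)\big)\le U_e\le V .
\end{equation}

\begin{Lemma}\label{L-tele}
Let $M_e:=\min(U_e,U_{-e})$. For $m$-a.e.\ $\xi$, all $e\in\mathbb Q^N$ and all integers $L\ge1$,
\[
\int_{\BB_{Lr}(\xi)}|\nabla M_{re}|^2d\lambda=o\big(r\,m(B_{Lr}(\xi))\big)\qquad\text{as }r=2^{-k}\to0 .
\]
\end{Lemma}

\begin{proof}
Let $g$ be as in the proof of Lemma \ref{L-bc}. By \eqref{Tdiff}, $\D(M_e)+\D(\max(U_e,U_{-e}))=2g(e)$. The trace of the maximum is $u-w$ with $w\in\HH_0^s(A)$, where $A=\Omega\cap(\Omega+e)\cap(\Omega-e)$. So its energy is at least
\[
T(\Omega)-T(A)\ge T(\Omega)-T((\Omega+e)\cap(\Omega-e))=g(2e).
\]
Hence $\D(M_e)\le2g(e)-g(2e)$. The following sum therefore telescopes, and (b) gives
\[
\sum_{k\ge0}2^k\D(M_{2^{-k}e})\le\sup_k2^{k+1}g(2^{-k}e)<\infty .
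\]
For every ball $B$ of radius $r$ we have $\int_Bm(B_r(\xi))^{-1}dm(\xi)\le C(N)$, as one sees by covering $B$ with balls of radius $r/2$. By Fubini's theorem, the series
\[
\sum_k\frac{2^k}{m(B_{L2^{-k}}(\xi))}\int_{\BB_{L2^{-k}}(\xi)}|\nabla M_{2^{-k}e}|^2d\lambda
\]
is $m$-integrable. Its terms thus tend to zero $m$-a.e.
\end{proof}

\begin{Lemma}\label{L-small}
Let $\phi\in C_c^\infty(B_2)$ and $|e|=1$. Every rescaling $V'=V_{\xi,r}$, with trace $v$ and measure $\omega$, satisfies
\[
|\Lambda_{V'}(\phi e)|\le C_\phi\min\Big(\int_{B_4}v\,dx,\ \omega(B_4)\Big).
\]
\end{Lemma}

\begin{proof}
Since $V'(0,1)=1$, the quantities $b$, $\int vP_1$ and $\sup_{B_8}v$ are bounded.

Let $\chi\in C_c^\infty(B_4;[0,1])$ equal $1$ on $B_3$, and let $w=\chi v$. Then $\omega=k-(-\Delta)^sw$, where $k=b-(-\Delta)^s(v-w)$ is bounded in $C^1(B_2)$. Hence $\Lambda_{V'}(\phi e)=\mathcal Q(w)+2\int w\,\partial_e(k\phi)$. Moreover
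\[
\E(w)=b\int\chi^2v+\frac{c_{N,s}}2\iint v(x)v(y)\frac{(\chi(x)-\chi(y))^2}{|x-y|^{N+2s}}\,dx\,dy\le C\int_{B_4}v .
\]
This gives the first bound.

Next let $w\in\HH^s_0(B_4)$ solve $(-\Delta)^sw=\omega$ in $B_4$. Then $(-\Delta)^s(v+w)=b$ in $B_4$, with exterior datum $v$. So $0\le w\le v+w\le C$ in $B_4$, and $|\nabla(v+w)|\le C$ in $B_3$. Thus $\E(w)=\int w\,d\omega\le C\omega(B_4)$. The identity $\Lambda_{V'}(\phi e)=\mathcal Q(w)-2\int\phi\,\partial_e(v+w)\,d\omega$ gives the second bound.
\end{proof}

\begin{Proposition}\label{P-blow}
For $m$-a.e.\ $\xi$, $V_{\xi,r}\to W_{\nu(\xi)}/W(0,1)$ as $r\to0$, and $\widehat m(\xi,r)$ has a finite positive limit.
\end{Proposition}

\begin{proof}
Fix a Lebesgue point $\xi$ of $\nu$ with respect to $m$, at which Lemma \ref{L-tele} holds and $\liminf_{r\to0}r^{-N}m(B_r(\xi))>0$. These properties hold $m$-a.e. Let $\phi\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$. For any $r_j\to0$, the rescalings $V_j=V_{\xi,r_j}$ satisfy
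\begin{equation}\label{polar}
m_j(B_1)\le\Lambda_{V_j}(\phi\,\nu(\xi))+o(m_j(B_2)).
\end{equation}

\smallskip
\noindent\textbf{Step 1: compactness.} By \eqref{polar}, \eqref{LV} and \eqref{E1}, $\widehat m(\xi,r)\le C+o(1)\,\widehat m(\xi,2r)$. Hence $\widehat m(\xi,r)$ stays bounded as $r\to0$. Let $V_\infty$ and $m_\infty$ be limits of $V_j$ and $m_j$. Inequality \eqref{isosum} passes to the limit, and letting $t\to0$ gives $v_\infty=0$ $\omega_\infty$-a.e. By Lemma \ref{L-comp}, $V_\infty$ is a local solution, and
\begin{equation}\label{nocancel}
\Lambda_{V_\infty}=\nu(\xi)\,m_\infty .
\end{equation}

\smallskip
\noindent\textbf{Step 2: $V_\infty$ is a multiple of $1$, of $z^{2s}$, or of a translate of some $W_{\nu'}$.} Up to a dilation of the limit, we may assume that the $r_j$ are dyadic. If $\omega_\infty=0$, then $V_\infty$ is constant. So assume $\omega_\infty\ne0$, in which case $\inf V_\infty=0$.

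Let $e\in\mathbb Q^N$ and rescale $U_{\pm r_je}$ in the same way as $V$. By \eqref{Ue}, a subsequence converges in $\{z>0\}$ to solutions $U^\pm$ of $\div(z^{1-2s}\nabla U)=0$ with $0\le U^\pm\le V_\infty$. By Lemma \ref{L-tele} and Step 1, $\min(U^+,U^-)$ is constant. The constant is zero because $\inf V_\infty=0$. By the strong maximum principle, $U^+\equiv0$ or $U^-\equiv0$. Then \eqref{Ue} shows that
\[
V_\infty\le V_\infty(\cdot-e)\ \text{ everywhere}\qquad\text{or}\qquad V_\infty\le V_\infty(\cdot+e)\ \text{ everywhere}.
\]
It follows that $\partial_eV_\infty$ does not change sign, for every $e\in\R^N$. If $e\perp\nabla_xV_\infty(0,1)$, the strong maximum principle gives $\partial_eV_\infty\equiv0$. Hence $V_\infty$ depends only on $z$ and on one variable $y=-x\cdot\nu'$, and is nondecreasing in $y$.

If $v_\infty\equiv0$, then $V_\infty=z^{2s}$. Otherwise, after a translation, $v_\infty=0$ for $y<0$, while $v_\infty>0$ and $\omega_\infty=0$ for $y>0$. Expand $V_\infty(\rho,\cdot)$ in the eigenfunctions of the angular operator on $(0,\pi)$, with the Neumann condition at $0$ and the Dirichlet condition at $\pi$. As $V_\infty$ is locally bounded, each coefficient is a multiple of a positive power of $\rho$. The first mode is $W$, and the other powers are larger than $s$. By \eqref{E1}, $\sup_\vartheta V_\infty(\rho,\vartheta)$ is bounded by a multiple of the first coefficient. Letting $\rho\to\infty$, we see that the other coefficients vanish.

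\smallskip
\noindent\textbf{Step 3: $\liminf_{r\to0}\widehat m(\xi,r)>0$.} Suppose that $r_j\to0$ and $\widehat m(\xi,8r_j)\to0$. We claim that $m_j(B_1)=o(m_j(B_8))$. Indeed, $\Lambda_{V_\infty}=0$ in $B_8$. By Step 2 and \eqref{half}, either $v_\infty=0$ in $B_8$, or $v_\infty\ge c>0$ in $B_6$.

Fix a small $\rho>0$. In the first case, \eqref{E1} and \eqref{E2} give $\omega_j(B_\rho(x))\ge c\rho^N$ for $x\in B_5$ and large $j$. In the second case, the mean of $v_j$ over $B_\rho(x)$ is at least $c/2$. Summing \eqref{iso} over a grid of balls of radius $\rho$, we get in both cases
\[
\min\Big(\int_{B_4}v_j,\ \omega_j(B_4)\Big)\le C\rho\,m_j(B_8)\qquad\text{for large }j,
\]
with $C$ independent of $\rho$. The claim follows from Lemma \ref{L-small} and \eqref{polar}.

Thus for each $\tau>0$ there is $\eps>0$ such that $r<\eps$ and $\widehat m(\xi,8r)<\eps$ imply $m(B_r(\xi))\le\tau\,m(B_{8r}(\xi))$. For small $\tau$ this gives $\widehat m(\xi,r)<\eps$ again. If the lower limit were zero, iteration would give $\liminf r^{-N}m(B_r(\xi))=0$, contrary to the choice of $\xi$.

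\smallskip
By Step 3, $0\in\supp m_\infty$ for every blow-up. Step 2, \eqref{half} and \eqref{nocancel} then force $V_\infty=W_{\nu(\xi)}/W(0,1)$. This also determines $m_\infty$, which gives no mass to $\partial B_1$. Hence $\widehat m(\xi,r)\to m_\infty(B_1)$.
\end{proof}

\section{Absolute continuity of the shape derivative}\label{S-ac}

\begin{Proposition}\label{P-ac}
The measure $m$ is carried by countably many Lipschitz graphs (points, if $N=1$), and $m\ll\HH^{N-1}$.
\end{Proposition}

\begin{proof}
By the theorems of Egorov and Lusin, $m$ is carried by countably many compact sets $Z$ on which $\nu$ is continuous and the convergence of $V_{\xi,r}$ in Proposition \ref{P-blow} is uniform. For $\xi,\xi'\in Z$, compare the rescalings at $\xi$ and $\xi'$ with $r=|\xi-\xi'|$. This gives $(\xi'-\xi)\cdot\nu(\xi)=o(|\xi'-\xi|)$ uniformly as $r\to0$. So $Z$ is locally contained in graphs with arbitrarily small Lipschitz constant. This proves the first assertion, and the second one when $N=1$.

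Let $N\ge2$ and suppose that the second assertion fails. Then there is such a set $Z$ with $m(Z)>0$ and $\HH^{N-1}(Z)=0$. Rescale at an $m$-density point of $Z$ with a small radius $r_0$, and keep the same notation. We fix a large constant $L=L(N)$ and a small $\tau>0$. Below, $o(1)$ refers to $r_0\to0$. It is uniform in the integer $J$ of Step 1, and the constants $c,C$ depend neither on $\tau$ nor on $J$.

We have $V(0,1)=1$ and, after a rotation, $\nu(0)=-e_N$. Moreover
\begin{equation}\label{dens}
m(B_L)\le C,\qquad m(B_L\setminus Z)=o(1).
\end{equation}
Replace $Z$ by $Z\cap\overline{B_L}$. It lies in the graph $\mathcal G$ of a function $F:\R^{N-1}\to\R$ with $F(0)=0$ and Lipschitz constant $o(1)$. Its projection $Z'$ is a compact null set containing $0$. Uniform convergence on $Z$ has the following consequence.
\begin{itemize}
\item[($*$)] If $\xi\in\mathcal G$, $\rho\le L$ and $\dist(\xi,Z)\le L\rho$, then $V_{\xi,\rho}$ is $o(1)$-close to $W_{-e_N}/W(0,1)$, in all the senses of Lemma \ref{L-comp}.
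\end{itemize}

\smallskip
\noindent\textbf{Step 1: stopping cubes.} Let $Q$ be a dyadic subcube of $Q_0=[-\frac12,\frac12)^{N-1}$, with side $\ell_Q$. Let $\xi_Q\in\mathcal G$ be the point above its centre, and put $\theta_Q:=V(\xi_Q,\ell_Q)/\ell_Q^s$. Given a large integer $J$, let $\mathcal S$ be the family of maximal cubes such that
\[
\text{(i) }\theta_Q<\tau,\qquad\text{or}\qquad\text{(ii) }\overline Q\cap Z'=\emptyset,\qquad\text{or}\qquad\text{(iii) }\ell_Q=2^{-J}.
\]
This is a finite partition of $Q_0$, and $Q_0\notin\mathcal S$. The balls $B_{\ell_Q/2}(\xi_Q)$, $Q\in\mathcal S$, are disjoint. By ($*$) and \eqref{half}, each has $m$-measure at least $c\,\theta_Q^2|Q|$, and in case (ii) it misses $Z$. By \eqref{dens}, the sum of $\theta_Q^2|Q|$ over $\mathcal S$ is bounded, and the sum over the cubes of type (ii) is $o(1)$. The cubes which are only of type (iii) have total volume tending to zero as $J\to\infty$. By the Cauchy--Schwarz inequality, for $r_0$ small and then $J$ large,
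\begin{equation}\label{upper}
\sum_{Q\in\mathcal S}\theta_Q|Q|\le2\tau .
\end{equation}
We shall prove that, for $r_0$ small and all $J$,
\begin{equation}\label{lower}
\sum_{Q\in\mathcal S}|Q|\log\theta_Q\ge-C .
\end{equation}
By Jensen's inequality, \eqref{upper} and \eqref{lower} are incompatible for small $\tau$. This will end the proof.

Let $\Sigma:=\bigcup_{Q\in\mathcal S}Q\times(\ell_Q,1)$, and set
\[
\zeta(x',\rho):=\big(1-10\rho^{-1}\dist((x',\rho),\Sigma)\big)_+,\qquad\Sigma':=\supp\zeta\setminus\Sigma .
\]
Then $\zeta$ has compact support in $\{\rho>0\}$, and $|\nabla\zeta|\le C\rho^{-1}1_{\Sigma'}$. A point of $\Sigma'$ in $Q\times(0,\ell_Q]$, $Q\in\mathcal S$, has $\rho\ge\ell_Q/2$ or $\dist(x',\partial Q)\le\rho/10$. The other points of $\Sigma'$ have $1\le\rho\le2$ or $\dist(x',\partial Q_0)\le\rho/10$. Summing over $Q$, we get
\begin{equation}\label{trans}
\int_{\Sigma'}\frac{dx'd\rho}\rho\le C .
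\end{equation}
Every $(x',\rho)\in\supp\zeta$ lies within $C\rho$ of a cube of side comparable to $\rho$ which strictly contains a cube of $\mathcal S$. So ($*$) applies at $\xi=(x',F(x'))$, and $V(\xi,\rho)\ge c\tau\rho^s$.

\smallskip
\noindent\textbf{Step 2: normal coordinates.} Let $F_\rho$ be the mollification of $F$ at scale $\rho$ by an even, smooth, compactly supported kernel. Put
\[
\mathbf n:=\frac{(-\nabla_{x'}F_\rho,1)}{\sqrt{1+|\nabla_{x'}F_\rho|^2}},\qquad
\beta(x',\rho):=|\partial_\rho F_\rho|+\rho|\nabla^2_{x',\rho}F_\rho|+\rho^2|\nabla^3_{x',\rho}F_\rho| .
\]
Each derivative in $\beta$, with its power of $\rho$, is a convolution of $\nabla F$ at scale $\rho$ with a smooth compactly supported kernel of mean zero. Hence $\beta=o(1)$ and, by Plancherel's theorem,
\begin{equation}\label{carl}
\int_{\supp\zeta}\beta^2\,\frac{dx'd\rho}\rho\le C .
\end{equation}
With $(y,z)=(\rho\cos\vartheta,\rho\sin\vartheta)$, define
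\[
\Psi(x',y,z):=\big((x',F_\rho(x'))+y\,\mathbf n,\ z\big).
\]
Up to errors $O(\beta)$, the columns of $D\Psi$ are $e_i+\partial_iF_\rho\,e_N$ for $i<N$, $\mathbf n$ and $e_z$. Also $\rho|D^2\Psi|\le C\beta$. Thus $\Psi$ is a bi-Lipschitz map with $D\Psi=\Id+o(1)$, which sends $\{\rho=0\}$ onto $\mathcal G$.

From now on we regard $x',y,\rho,\vartheta$, $\zeta$ and $W=W(y,z)$ as functions of the point $\Psi(x',y,z)$. The symbols $\nabla$ and $\partial_N$ refer to the original Cartesian coordinates. We have $\nabla y=\mathbf n+O(\beta)$ and $\det D\Psi=\sqrt{1+|\nabla_{x'}F_\rho|^2}+O(\beta)$. Therefore
\begin{equation}\label{coord}
\nabla\rho=\partial_\rho\Psi+O(\beta),\qquad\partial_Ny\,\det D\Psi=1+O(\beta),\qquad\rho|\nabla\partial_Ny|\le C\beta .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the part of $\omega$ above the graph.} The complement of $\Omega$ may have small pieces above $\mathcal G$, on which $V$ vanishes. We correct $V$ near them. Let $d=d(x):=\dist(x,\mathcal G)$ and
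\[
K:=\{\Psi(x',\rho,0):(x',\rho)\in\supp\zeta\}\subset\R^N,\qquad K^*:=\bigcup_{x\in K}\overline{B_{d(x)/4}(x)} .
\]
By ($*$) and the end of Step 1, for $x\in K^*$,
\[
V(x,d)\ge c\tau d^s,\qquad\omega(B_{d/2}(x))=o(1)\,V(x,d)\,d^{N-2s},\qquad\bar v_{d/(8R)}(x)\ge cV(x,d).
\]
So \eqref{iso} gives $V(x,d)\,\omega(B_{d/(8R)}(x))\le Cd\,m(B_{d/8}(x))$. By a Whitney covering and \eqref{dens},
\begin{equation}\label{dust}
\int_{K^*}\frac{V(x,d)}d\,d\omega(x)\le Cm(B_L\setminus\mathcal G)=o(1).
\end{equation}

For $x\in K^*$, let $k_x$ be the indicator function of $\BB_{d/100}(x)$ divided by its $\lambda$-measure. Let $p_x\ge0$ be the radial function, vanishing outside this half-ball, such that $\D(p_x,\phi)=\phi(x,0)-\int k_x\phi\,d\lambda$. By scaling, $\int p_x\,d\lambda=Cd^2$. Set
\[
\widetilde V:=V+\int_{K^*}p_x\,d\omega(x),\qquad k:=\int_{K^*}k_x\,d\omega(x).
\]
The added potential has finite energy because $\omega\in H^{-s}_\loc$, and
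\begin{equation}\label{tilde}
\D(\widetilde V,\phi)=-\int_{\R^N\setminus K^*}\phi\,d\omega-\int k\phi\,d\lambda .
\end{equation}
Let $x\in K$. In $\BB_{d/4}(x)$, the function $\widetilde V$ solves a homogeneous Neumann problem with right-hand side $k=o(1)V(x,d)d^{-2}$. Its mean over $\BB_{d/8}(x)$ is comparable to $V(x,d)$. Harnack's inequality then gives $\widetilde V\approx V(x,d)$ in $\BB_{d/8}(x)$. On the rest of the support of $\zeta$ we have $\widetilde V=V$ and $k=0$. Together with \eqref{E1}, this shows that on the support of $\zeta$, with $\xi=(x',F(x'))$,
\begin{equation}\label{twoside}
c\sin^{2s}\vartheta\;V(\xi,\rho)\le\widetilde V\le CV(\xi,\rho),\qquad W\le C\tau^{-1}\widetilde V .
\end{equation}

\smallskip
\noindent\textbf{Step 4: the logarithmic estimate.} Using \eqref{W}, set
\[
\Theta:=\zeta^2\frac{\partial_NW}W=\frac{s\,\zeta^2\partial_Ny}\rho\ge0,\qquad w:=\log\frac{\widetilde V}W,\qquad\phi:=\frac{W^2\Theta}{\widetilde V}.
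\]
By \eqref{twoside}, $\phi$ has finite energy, and its trace vanishes outside $K$. On the support of $k_x$ we have $\phi\le Cd^{2s-1}/V(x,d)\le C\tau^{-2}V(x,d)/d$. So \eqref{dust} and \eqref{tilde} give $\D(\widetilde V,\phi)\ge-1$ for small $r_0$. Expanding $\nabla\widetilde V\cdot\nabla\phi$, we obtain
\begin{equation}\label{picone}
\int W^2\Theta|\nabla w|^2d\lambda\le1+\int\nabla W\cdot\nabla(\zeta^2\partial_NW)\,d\lambda+\int W^2\nabla w\cdot\nabla\Theta\,d\lambda .
\end{equation}
An integration by parts in $x_N$ turns the first integral on the right into
\[
\int\Big(\partial_NW\,\nabla W\cdot\nabla\zeta^2-\tfrac12|\nabla W|^2\partial_N\zeta^2\Big)d\lambda .
\]
For the function \eqref{W}, $\int_0^\pi z^{1-2s}|\nabla W|^2\rho\,d\vartheta$ is a finite constant. So this term is at most $C\int|\nabla\zeta|\,dx'd\rho\le C$, by \eqref{trans}.

For the other two integrals, let $d\pi:=\kappa\sin^{1-2s}\vartheta\,\cos^{4s}(\vartheta/2)\,d\vartheta\,d\rho\,dx'$, so that $W^2\rho^{-2}d\lambda=\det D\Psi\,d\pi$. The left side of \eqref{picone} is finite, and is at least $c\int\zeta^2\rho|\nabla w|^2d\pi$. By \eqref{coord},
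\[
\int W^2\nabla w\cdot\nabla\Theta\,d\lambda\le-s\int_\Sigma\partial_\rho w\,d\pi+C\int\zeta(\beta+1_{\Sigma'})|\nabla w|\,d\pi .
\]
Young's inequality, \eqref{trans} and \eqref{carl} now give
\[
\int_\Sigma\partial_\rho w\,d\pi\le C+C\int_{\supp\zeta}(\beta^2+1_{\Sigma'})\frac{dx'd\rho}\rho\le C .
\]
By \eqref{twoside}, the mean of $w$ in $\vartheta$ with respect to the weight of $\pi$ is $\log(V(\xi,\rho)/\rho^s)+O(1)$. For $x'\in Q\in\mathcal S$, this is $O(1)$ at $\rho=1$ and $\log\theta_Q+O(1)$ at $\rho=\ell_Q$. Integrating in $\rho$, we obtain \eqref{lower}.
\end{proof}

\section{Derivation of the formula \eqref{Had} and proof of Theorem \ref{T-main}}\label{S-main}

By Lemma \ref{L-bc}, (b) and (c) are equivalent. The next lemma gives (b)$\Rightarrow$(a): polarize \eqref{energy}, and use \eqref{source} and \eqref{reduce}.

\begin{Lemma}\label{L-formula}
Assume {\rm(b)}. Then $\red$ is countably $\HH^{N-1}$-rectifiable. For every smooth $f\ge0$, the trace of $G_\Omega f$ exists $\HH^{N-1}$-a.e.\ on $\red$ and is square integrable, and for all $Y\in W^{1,\infty}$,
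\begin{equation}\label{energy}
\Lambda_f(Y)=\Gamma^2(1+s)\int_{\red}\gamma_0^s(G_\Omega f)^2\,Y\cdot\nu\,d\HH^{N-1}.
\end{equation}
\end{Lemma}

\begin{proof}
By Proposition \ref{P-ac}, $m$ is a rectifiable measure. So $r^{1-N}m(B_r(\xi))$ has a finite positive limit for $m$-a.e.\ $\xi$. By Proposition \ref{P-blow}, the same is true of $r^{-s}V(\xi,r)$, and hence $\xi\in\red$, with normal $\nu(\xi)$.

Conversely, let $\xi\in\red$. Then $\bar u_r(\xi)\le Cr^s$ for all $r$, so $r^{-s}V(\xi+r\,\cdot)\to\gamma_0^s(u)(\xi)W_\nu$. By Lemma \ref{L-comp} and \eqref{half}, $m$ has positive lower $(N-1)$-density at $\xi$. Therefore $m$ and $\HH^{N-1}\llcorner\red$ have the same null sets, and $\red$ is rectifiable.

Let $v=G_\Omega f$, with extension $U$. We have $0\le v\le Cu$, and $0\le\omega_f\le C\omega_1$ near $\overline\Omega$. By \eqref{R2av} and \eqref{isosum}, $\Lambda_f$ is a measure with $|\Lambda_f|\le Cm$. Write $\Lambda_f=\mathbf a\,\HH^{N-1}\llcorner\red$. At a.e.\ $\xi\in\red$, the measures $r^{1-N}\Lambda_f(\xi+r\,\cdot)$ converge to $\mathbf a(\xi)\HH^{N-1}\llcorner\nu^\perp$.

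Fix such a point and consider $U_r:=r^{-s}U(\xi+r\,\cdot)$. Along a subsequence, the traces converge to a function which is $s$-harmonic in $\{x\cdot\nu<0\}$ and lies between $0$ and $C(-x\cdot\nu)_+^s$. Such a function equals $c\,(-x\cdot\nu)_+^s$ for some $c\ge0$, by the Liouville theorem in a half-space \cite{RS2}. The rescaled source is $O(r^s)$, so $\D(U_r,\phi U_r)\to0$. As in Lemma \ref{L-comp}, it follows that $U_r\to cW_\nu$ strongly. Now \eqref{Q}, \eqref{R2} and \eqref{half} give $\mathbf a(\xi)=\Gamma^2(1+s)c^2\nu$.

Thus $c$ does not depend on the subsequence, and $c=\gamma_0^s(v)(\xi)$. This proves \eqref{energy} for smooth $Y$. For Lipschitz $Y$, mollify and use dominated convergence in \eqref{Lambda}.
\end{proof}

It remains to prove (a)$\Rightarrow$(b). Since (a) implies \eqref{order0}, the case $s<1/2$ is contained in the following lemma.

\begin{Lemma}\label{L-conv1}
If $s<1/2$, then \eqref{order0} implies {\rm(b)}.
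\end{Lemma}

\begin{proof}
Let $V$ be the local solution associated with $v=G_\Omega(x,\cdot)$. By \eqref{order0}, $\Lambda_V$ is a finite measure. By \eqref{E1}, $\omega(B_r(\xi))\le Cr^{N-2s}$ locally uniformly, and $N-2s>N-1$. So $V$ is diffuse, and \eqref{isosum} gives $\int\bar v_t\,d\omega_{f_x}=O(t)$. Since $f_x\ge c>0$ near $\overline\Omega$, we have $v\ge cu$ and $\omega_{f_x}\ge c\,\omega_1$ near $\partial\Omega$. Hence $\int\bar u_t\,d\omega_1=O(t)$, and Lemma \ref{L-bc} applies.
\end{proof}

\begin{Lemma}
If $s\ge1/2$, then {\rm(a)} implies {\rm(b)}.
\end{Lemma}

\begin{proof}
Since $G_\Omega(x,\cdot)\approx u$ near $\partial\Omega$, (a) gives $\gamma_0^s(u)\in L^2(\red)$. The quotient
\[
k(x,\xi):=\frac{\gamma_0^s(G_\Omega(x,\cdot))(\xi)}{\gamma_0^s(u)(\xi)}=\lim_{r\to0}\frac{\int_{B_r(\xi)}G_\Omega(x,\cdot)}{\int_{B_r(\xi)}u}
\]
is a bounded limit, locally uniformly in $x$. For $f\in C_c^\infty(\Omega)$, dominated convergence gives $|\int f(x)k(x,\xi)dx|\le\sup_\Omega|G_\Omega f|/u$ for a.e.\ $\xi$. Take for $Y$ a constant unit vector $e$, and integrate \eqref{Had} against $f(x)f(y)$. By \eqref{Lambda}, we obtain
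\begin{equation}\label{transl}
\Big|\int G_\Omega f\;\partial_ef\,dx\Big|\le C\Big(\sup_\Omega\frac{|G_\Omega f|}u\Big)^2 .
\end{equation}
By mollification this holds for all Lipschitz $f$ with compact support in $\Omega$.

Fix a nonzero $\chi\in C_c^\infty(\Omega;[0,1])$. For a smooth potential $q\ge0$, let
\[
I(q):=\max_{w\in\HH_0^s(\Omega)}\Big(2\int\chi w-\E(w)-\int qw^2\Big).
\]
The maximizer $v$ is smooth in $\Omega$, and satisfies $v=G_\Omega(\chi-qv)$ and $0\le v\le u$. Choose $0\le\phi_j\in C_c^\infty(\Omega)$ converging to $v$ in $H^s$, and put $f_j:=\chi-q\min(\phi_j,v)$. Then $v\le G_\Omega f_j\le u$, and $f_j\to\chi-qv$ in $H^s$. Since $s\ge1/2$, we can pass to the limit in \eqref{transl}. Using $2\langle v,\partial_e(qv)\rangle=\int v^2\partial_eq$, we get
\[
\Big|\int v^2\partial_eq\,dx\Big|\le C,\qquad\text{with $C$ independent of $q$}.
\]
This integral is the derivative of $I(q(\cdot-te))$ at $t=0$. Hence $|I(q(\cdot-e))-I(q)|\le C|e|$ for all $q$ and all $e\in\R^N$.

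Let $w\in C_c^\infty(\Omega)$. Take $q=n(1-\eta)$, where $\eta\in C_c^\infty(\Omega;[0,1])$ equals $1$ on $\supp w$. Then $I(q)\ge2\int\chi w-\E(w)$. As $n\to\infty$, any weak limit of the maximizers for $q(\cdot-e)$ has compact support in $\Omega+e$. So $\limsup_nI(q(\cdot-e))\le J_\chi(A)$, where $A=\Omega\cap(\Omega+e)$. Maximizing over $w$, we find
\[
J_\chi(\Omega)-J_\chi(A)\le C|e| .
\]
For small $e$, \eqref{reduce} allows us to replace $\chi$ on the left by $\int\chi(x)f_x\,dx$, which is bounded below on $\Omega$ by some $c>0$. The kernel $G_\Omega-G_A$ is nonnegative, so $c^2(T(\Omega)-T(A))\le C|e|$.
\end{proof}

The proof of Theorem \ref{T-main} is complete.

\section{Proofs of Theorem \ref{T-meas} and Corollary \ref{Cor}}\label{S-cor}

\begin{proof}[Proof of Theorem \ref{T-meas}]
The first assertion follows from Lemma \ref{L-conv1} and Theorem \ref{T-main}.

Let $s>1/2$. For $0<r<2$, set $\Omega^r:=B_2\setminus\partial B_r$ and $\varphi(r):=(G_{B_2}-G_{\Omega^r})(0,0)$. By \eqref{reduce}, $\varphi(r)=\E(G_{B_2}f_0-G_{\Omega^r}f_0)$. This is positive, since $G_{B_2}f_0>0$ on $\partial B_r$, whereas $G_{\Omega^r}f_0$ has zero trace there. Also $\varphi(r)\le(G_{B_2}-G_{B_r})(0,0)\to0$ as $r\to2$. By Theorem \ref{T-diff}, $\varphi$ is differentiable. So we can fix $r$ with $\varphi'(r)\ne0$, and we take $\Omega=\Omega^r$.

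The number $DG_\Omega(Y)(0,0)$ does not change if $Y$ is averaged over the orthogonal group. The averaged field is radial, and the set which it produces depends only on its values on the two spheres. Hence
\[
DG_\Omega(Y)(0,0)=c_1\int_{\partial B_r}Y\cdot x\,d\HH^{N-1}+c_2\int_{\partial B_2}Y\cdot x\,d\HH^{N-1},\qquad c_1\ne0,
\]
and \eqref{order0} holds. On the other hand, $u\ge c\dist(\cdot,\partial B_r)^s$ on both sides of $\partial B_r$, close to it. So $\partial B_r\cap\red=\emptyset$, and \eqref{Had} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $D$ be a bounded Lipschitz domain, and let $Y$ be a smooth field which points uniformly into $D$ along $\partial D$. For small $e$ we have $(\Id+C|e|Y)(D)\subset D\cap(D+e)$. The differentiability of $T$ proved in Section \ref{S-diff} then gives (b) for $D$, in accordance with \cite{BN}.

Using the maximum and the minimum of two torsion functions as competitors, we get $T(A)+T(B)\le T(A\cup B)+T(A\cap B)$. For $A\subset D$ and $B=D\cap(D+e)$, this gives
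\[
T(A)-T(A\cap(D+e))\le T(D)-T(D\cap(D+e)).
\]
If $\Omega=D_1\cap\dots\cap D_n$, apply this successively to $D_1,\dots,D_n$, starting from $A=\Omega$. We obtain (b) for $\Omega$. Moreover $u\le G_{D_i}1$ for each $i$, so $u$ tends to zero at $\partial\Omega$. Theorems \ref{T-main} and \ref{T-sol} give the first assertion.

If Hadamard's formula holds, then so does \eqref{energy}. Now $\Lambda_1\ne0$, because $T$ is homogeneous of degree $N+2s$ under dilations. So $\red$ is a rectifiable set of positive measure. With Theorem \ref{T-meas}, this gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{T-sol}}\label{S-sol}

Let $f=f_x$, $v_t=G_{\Omega_t}f$ and $v=v_0$. By \eqref{source},
\begin{equation}\label{dual}
G_{\Omega_t}h(x)-G_\Omega h(x)=\int h\,(v_t-v).
\end{equation}
For smooth $h$, \eqref{Had-sol} follows by polarizing \eqref{energy}.

\smallskip
\noindent\textbf{Case 1: $h$ continuous.} With $A=\Omega\cap(\Omega+e)$, write
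\[
v-v(\cdot-e)=(G_\Omega-G_A)f+G_A\big(f-f(\cdot-e)\big)-(G_{\Omega+e}-G_A)f(\cdot-e).
\]
By (b), each term has $L^1$ norm at most $C|e|\,\|f\|_{C^1}$. Hence $v\in BV(\R^N)$. From Section \ref{S-diff} we know that $v_t\circ\Phi_t=v+t\dot v+o(t)$ in $\HH_0^s(\Omega)$. Together these facts give
\[
\|v_t-v\|_{L^1}\le C|t|\,\|f\|_{C^2}.
\]
This bound holds for every smooth $f$, in particular for $f_x-f_{x'}$. So the difference quotients in \eqref{Had-sol} are bounded by $C\|h\|_{L^\infty}$, and they are locally equicontinuous in $x$. We also have $|G_\Omega h|\le\|h\|_{L^\infty}u$. The existence of the trace and the formula therefore pass to uniform limits of smooth functions on a neighbourhood of $\overline\Omega$.

\smallskip
\noindent\textbf{Case 2: $h$ bounded, and $u\to0$ at $\partial\Omega$.} For $\eps>0$, the function $(v-\eps)_+$ is Lipschitz with compact support in $\Omega$. Since $v\in BV$, letting $\eps\to0$ shows that $v\in W^{1,1}(\R^N)$. Hence
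\[
\frac{v_t-v}t\to v':=\dot v-Y\cdot\nabla v\quad\text{in }L^1(\R^N),\qquad v'=0\ \text{ a.e.\ outside }\Omega .
\]
By \eqref{dual}, the limit in \eqref{Had-sol} exists and equals $\int_\Omega hv'$.

If $h$ has compact support in $\Omega$, then \eqref{source} allows us to replace it by the smooth function $\int h(y)f_y\,dy$, so the theorem holds for $h$. By subtraction from the constant $1$, it also holds for the indicator function $\chi_k$ of $\{\dist(\cdot,\R^N\setminus\Omega)\le1/k\}$. The traces of $G_\Omega\chi_k$ decrease to a function $\gamma_\infty$ with $0\le\gamma_\infty\le\gamma_0^s(u)$, and for every $Y$,
\[
\Gamma^2(1+s)\int_{\red}\gamma_0^s(G_\Omega(x,\cdot))\,\gamma_\infty\,Y\cdot\nu\,d\HH^{N-1}=\lim_{k\to\infty}\int_\Omega\chi_kv'=0 .
\]
As $\gamma_0^s(G_\Omega(x,\cdot))\ge c\,\gamma_0^s(u)>0$, we conclude that $\gamma_\infty=0$ a.e.

For general $h$, put $h_k:=(1-\chi_k)h$. Then $|G_\Omega h-G_\Omega h_k|\le\|h\|_{L^\infty}G_\Omega\chi_k$. It follows that $\gamma_0^s(G_\Omega h)$ exists a.e., and is the limit of $\gamma_0^s(G_\Omega h_k)$ in $L^2(\red)$. Passing to the limit in \eqref{Had-sol} for $h_k$ finishes the proof. \qed

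\end{document}
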